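\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Nd}{N_{\downarrow}}
\newcommand{\Nc}{N_{\bbC}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Eigenvalue Branches in Gaps]{Counting Eigenvalue Branches in the Gaps of
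Schr\"odinger Operators with Indefinite Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $E$ lie in a gap of $H=-\Delta+V$ on $\bbR^d$ and let $W$ change sign. We
count all $t\in(0,\lambda]$ for which $E$ is an eigenvalue of $H-tW$, whichever way that
eigenvalue is moving. An abstract bound on upward crossings and nonreal couplings yields Weyl
asymptotics for this number, for every $W\in L^{d/2}$ if $d\geq 3$. For slowly decaying $W$, we
show that the phase space volume counts the complex couplings. It counts the real ones if one
sign dominates at infinity, but not in general.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $H=-\Delta+V$ on $L^2(\bbR^d)$ with $V$ real and bounded, let $E$ be a real number outside
$\sigma(H)$, and let $W$ be real and decaying. Since the work of Klaus \cite{Klaus} and
Deift--Hempel \cite{DH} on impurity levels in crystals, a basic problem has been to find the
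growth of
\begin{equation} \label{1.1}
N(\lambda)=\sum_{0<t\leq\lambda}\dim\ker(H-tW-E),
\end{equation}
the number of times an eigenvalue branch meets the level $E$. If $W$ has one sign, the branches
are monotone, and the asymptotics were found by Hempel \cite{Hem}, Alama--Deift--Hempel
\cite{ADH}, and Birman \cite{Bir}.

If $W$ changes sign and there is essential spectrum below $E$, branches move both ways and may
turn around, and the Birman--Schwinger operator is not selfadjoint. Here Deift--Hempel and
Gesztesy--Simon \cite{GS} studied whether crossings exist, and Alama--Deift--Hempel and
Levendorski\u{\i} \cite{Lev} proved lower bounds on $N$. Safronov \cite{Saf98,Saf01} found the
asymptotics of the spectral flow, that is, of downward \emph{minus} upward crossings; see also
Pushnitski \cite{Push}. This too bounds $N$ only from below. As far as we know, the asymptotics
of $N$ itself have remained open. We will find them for all $W$ in the usual Weyl class, and for
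slowly decaying $W$ with one dominant sign. We will also show that, without a dominant sign, the
expected formula has to be read as a count of \emph{complex} couplings.

We first fix notation. For compact $X$, let $s_j(X)$ be the singular values and $n(s,X)$ the
number of them exceeding $s$. We write $X\in\Sigma_p$ if $n(s,X)=O(s^{-p})$ as $s\downarrow0$, and
$X\in\Sigma_p^0$ if $n(s,X)=o(s^{-p})$. The Schatten classes are $\calI_q$. For selfadjoint $X$,
$\#(X\geq s)$ is the number of eigenvalues in $[s,\infty)$, and likewise for other inequalities.
For functions, $f_\pm=\max(\pm f,0)$.

Consider a pair $(J,B)$ with $J=J^*=J^{-1}$ and $B$ compact and selfadjoint, and put
$P_\pm=\frac12(1\pm J)$. We call $z\in\bbC$ a \emph{coupling} if $\ker(J-zB)\neq\{0\}$. Its
multiplicity is the algebraic multiplicity of $1/z$ as an eigenvalue of $JB$. There are three
natural counting functions,
\begin{equation} \label{1.2}
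\Nd(\lambda)\leq N(\lambda)\leq\Nc(\lambda).
\end{equation}
Here $N(\lambda)$ is the sum of $\dim\ker(J-tB)$ over $0<t\leq\lambda$. In $\Nd(\lambda)$, each
dimension is replaced by the number of positive squares of $\langle\varphi,B\varphi\rangle$ on that
kernel. Finally, $\Nc(\lambda)$ is the total multiplicity of the couplings with
$\abs{z}\leq\lambda$ and $\re z\geq0$. The case of interest is
\begin{equation} \label{1.3}
A=H-E,\qquad J=\sgn A,\qquad B=\abs{A}^{-1/2}W\abs{A}^{-1/2}.
\end{equation}
Then $N$ is \eqref{1.1}, and $\Nd$ counts the crossings at which the branch has strictly negative
slope. Our basic estimate, proven in Section~\ref{s2}, is

\begin{theorem}\label{T1.1} For every pair $(J,B)$ and every $\lambda>0$,
\begin{equation} \label{1.4}
\Nc(\lambda)-\Nd(\lambda)\leq3\sum_j\log_+\bigl(4\lambda\,s_j(P_-B)\bigr).
\end{equation}
\end{theorem}

This is a quantitative version of Pontryagin's theorem (see \cite{AI}), which bounds the left
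side in terms of $\rank P_-$. That rank is infinite when $E$ lies above a band. But $P_-$ is an
energy cutoff, so $P_-B$ can be much smaller than $B$.

For $k\in\bbZ^d$, let $Q_k$ be the unit cube centered at $k$. Define
\begin{equation} \label{1.5}
[W]=\int\abs{W}^{d/2}\,dx\quad(d\geq3),\qquad
[W]=\sum_k\|W\|_{L^2(Q_k)}^{d/2}\quad(d=1,2),
\end{equation}
and let $\omega_d$ be the volume of the unit ball. Section~\ref{s3} contains the proofs of the next
two results.

\begin{theorem}\label{T1.2} If $[W]<\infty$, then as $\lambda\to\infty$,
\begin{equation} \label{1.6}
N(\lambda)=\frac{\omega_d}{(2\pi)^d}\,\lambda^{d/2}\int W_+^{d/2}\,dx+o(\lambda^{d/2}).
\end{equation}
The same formula holds for $\Nd$ and for $\Nc$.
\end{theorem}

\begin{theorem}\label{T1.3} Suppose that for some $\alpha>0$,
\begin{equation} \label{1.7}
\abs{W(x)}\leq C(1+\abs{x})^{-\alpha}.
\end{equation}
Then $\Nc(\lambda)-\Nd(\lambda)=O(\lambda^{d/\alpha})$.
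\end{theorem}

The power $d/\alpha$ cannot be lowered. If $V$ is periodic, $E$ is in a finite gap, and
$W=-(1+\abs{x})^{-\alpha}$, then $\Nd=0$, while $N$ has exactly this order \cite{ADH}.

If $\alpha<2$, upward crossings can matter to leading order, and the answer involves the density of
states. We then assume that there is a continuous nondecreasing $\rho$, vanishing near $-\infty$,
with
\begin{equation} \label{1.8}
\lim_{L\to\infty}L^{-d}\tr\bigl(g(x/L)\phi(H)\bigr)=\int g\,dy\int\phi\,d\rho
\end{equation}
for all continuous, compactly supported $g$ and $\phi$. This holds for periodic $V$. We call $W$
\emph{tame} if it obeys \eqref{1.7} and every sequence $L\to\infty$ has a subsequence along which
\[
W_L(y)=L^\alpha W(Ly)
\]
converges for a.e.\ $y$. The standard example is a bounded $W$ with
$W(x)=(w(x/\abs{x})+o(1))\abs{x}^{-\alpha}$ and $w$ bounded. The phase space volumes of the states
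moved down, respectively up, through $E$ are
\begin{equation} \label{1.9}
\Phi_\pm(\lambda)=\int\bigl|\rho(E\pm\lambda W_\pm(x))-\rho(E)\bigr|\,dx,
\end{equation}
so one expects $N\sim\Phi_++\Phi_-$. In Section~\ref{s4}, we show

\begin{theorem}\label{T1.4} Let $0<\alpha<2$ and $p=d/\alpha$. Assume \eqref{1.8} and let $W$ be
tame.

{\rm(a)} If $W_+$ or $W_-$ is $o(\abs{x}^{-\alpha})$, then
\begin{equation} \label{1.10}
N(\lambda)=\Phi_+(\lambda)+\Phi_-(\lambda)+o(\lambda^p).
\end{equation}

{\rm(b)} If $\alpha<d$, which is automatic for $d\geq2$, then with no sign condition,
\begin{equation} \label{1.11}
\Nc(\lambda)=\Phi_+(\lambda)+\Phi_-(\lambda)+o(\lambda^p).
\end{equation}
For each $\theta>0$, only $o(\lambda^p)$ of these couplings have $\abs{\arg z}>\theta$. Moreover,
\begin{equation} \label{1.12}
\abs{\Phi_+-\Phi_-}-o(\lambda^p)\leq N\leq\Phi_++\Phi_-+o(\lambda^p).
\end{equation}
\end{theorem}

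The lower bounds in \eqref{1.6}, \eqref{1.10}, and \eqref{1.12} come from the spectral flow and are
of the kind found in \cite{ADH,Lev,Saf98,Saf01}. We include their short proofs. What is new is the
control from above and the count of complex couplings.

Although the couplings in (b) cluster along the real axis, a positive fraction of them can miss it.
This is the content of our last result, proven in Section~\ref{s5}.

\begin{theorem}\label{T1.5} Let $d=1$ and $0<\alpha<1$. Let $V$ be periodic and $E$ lie in a finite
gap. There are a tame $W$ and a $c>0$ so that, for all large $\lambda$,
\begin{equation} \label{1.13}
\abs{\Phi_+-\Phi_-}+c\lambda^{1/\alpha}\leq N\leq\Phi_++\Phi_--c\lambda^{1/\alpha}.
\end{equation}
\end{theorem}

We do not determine where $N$ lies within the range \eqref{1.12} in the standard example when $w$
changes sign. Nor do we give asymptotics at the borderline $\alpha=2$, or prove \eqref{1.11} for
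$d=1$ and $1\leq\alpha<2$.

\section{Abstract Bounds on Crossings} \label{s2}

In this section, we prove Theorem~\ref{T1.1} and then relate the functions in \eqref{1.2} to the
spectral flow. The proof treats a nonpositive invariant subspace as a graph over the range of
$P_-$, a device from Krein space theory \cite{AI}, and takes a determinant.

\begin{proof}[Proof of Theorem~\ref{T1.1}] The operator $T=JB$ is symmetric for the form
$[\varphi,\psi]=\langle\varphi,J\psi\rangle$, that is, $JTJ=T^*$. Let $\calR_\mu$ be the root space of
an eigenvalue $\mu\neq0$. Then $\dim\calR_\mu=\dim\calR_{\bar\mu}$, and
$[\calR_\mu,\calR_{\mu'}]=0$ unless $\mu'=\bar\mu$.

For real $\mu$, the Riesz projection is symmetric for $[\cdot,\cdot]$, so the form is nondegenerate
on $\calR_\mu$. By the canonical form in \cite[Thm.~5.1.1]{GLR}, $\calR_\mu$ has a basis of mutually
$[\cdot,\cdot]$-orthogonal Jordan chains. In a chain $e_1,\dots,e_k$, where $e_1$ is the eigenvector,
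\[
[e_i,e_j]=\pm\delta_{i+j,k+1}
\]
with a sign depending only on the chain. On the eigenspace,
$\langle\varphi,B\varphi\rangle=\mu[\varphi,\varphi]$. Thus the contribution of $\mu>0$ to $\Nd$ is
the number of chains of length one with a plus sign.

Let $\calL$ be the span of
\begin{itemize}
\item[(i)] all $\calR_\mu$ with $\im\mu>0$, $\re\mu\geq0$, and $\abs{\mu}\geq1/\lambda$;
\item[(ii)] the chains of length one with a minus sign and $\mu\geq1/\lambda$;
\item[(iii)] the first $\lfloor k/2\rfloor$ vectors of each chain of length $k\geq2$ with
$\mu\geq1/\lambda$.
\end{itemize}
Then $T\calL\subset\calL$, and $[\varphi,\varphi]\leq0$ on $\calL$. Since $\lfloor k/2\rfloor\geq k/3$
for $k\geq2$, the dimension $m$ of $\calL$ obeys
\begin{equation} \label{2.1}
\Nc(\lambda)-\Nd(\lambda)\leq3m.
\end{equation}

For $\varphi\in\calL$, we have $\|P_+\varphi\|\leq\|P_-\varphi\|$. So $P_-\colon\calL\to P_-\calL$ has
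an inverse $G$ with $\|G\|\leq\sqrt2$. The operator $P_-TG=-P_-BG$ on $P_-\calL$ is similar to
$T|_\calL$, whose eigenvalues have modulus at least $1/\lambda$. Therefore,
\[
\lambda^{-m}\leq\abs{\det(P_-BG)}=\prod_{j=1}^ms_j(P_-BG)\leq\prod_{j=1}^m\sqrt2\,s_j(P_-B).
\]
As $4/\sqrt2>e$, this gives $m\leq\sum_{j=1}^m\log(4\lambda s_j(P_-B))$. Now use \eqref{2.1}.
\end{proof}

For compact selfadjoint $X$, let $\nu(X)$ be the spectral flow of $J-tX$, $0\leq t\leq1$. An
eigenvalue passing from $(0,\infty)$ to $(-\infty,0]$ counts $+1$, and one passing the other way
counts $-1$. The flow is invariant under homotopies with fixed endpoints \cite{Phil}, so
$\nu(Y)-\nu(X)$ is the flow along the segment from $J-X$ to $J-Y$. By monotonicity and rank one
interlacing,
\begin{equation} \label{2.2}
X\leq Y\ \Rightarrow\ \nu(X)\leq\nu(Y),\qquad\abs{\nu(Y)-\nu(X)}\leq\rank(Y-X).
\end{equation}
If $X$ commutes with $J$, then
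\begin{equation} \label{2.3}
\nu(X)=\#(P_+X\geq1)-\#(P_-X<-1).
\end{equation}

Put $F(\lambda)=\nu(\lambda B)$. At a real coupling $t$, exactly $\dim\ker(J-tB)$ analytic eigenvalue
branches of $J-tB$ vanish, none of them identically. Their slopes are the eigenvalues of $-B$
compressed to the kernel. A branch of negative slope contributes $+1$ to $F$, and any other
contributes $0$ or $\pm1$. So if $\Delta$ denotes the increment over $(\lambda_1,\lambda_2]$, where
$\lambda_1\geq0$ is not a coupling, then
\begin{equation} \label{2.4}
\abs{\Delta F-\Delta\Nd}\leq\Delta N-\Delta\Nd,\qquad\abs{\Delta F}\leq\Delta N.
\end{equation}
Since $\sum_j\log_+(\lambda s_j(X))=\int_0^\lambda n(1/t,X)\,dt/t$, Theorem~\ref{T1.1} and
\eqref{2.4} imply

\begin{proposition}\label{P2.1} If $P_-B\in\Sigma_p$, any two of $\Nd$, $N$, $\Nc$, and $F$ differ by
$O(\lambda^p)$. If $P_-B\in\Sigma_p^0$, they differ by $o(\lambda^p)$.
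\end{proposition}

To estimate $F$, we turn on the pieces of $B$ one after another and pay for a finite rank piece by
its rank. Arguments of this type are in Safronov \cite{Saf98}, Hundertmark--Simon \cite{HS}, and
Pushnitski \cite{Push}.

\begin{proposition}\label{P2.2} Let $B^0$ be compact and selfadjoint and commute with $J$. Put
\[
a(t)=\#(tP_+B^0\geq1),\qquad b(t)=\#(tP_-B^0<-1).
\]
For $0<\veps<1$ and $r=n(\veps/(2\lambda),B-B^0)$,
\begin{equation} \label{2.5}
a\bigl(\tfrac{\lambda}{1+\veps}\bigr)-b\bigl(\tfrac{\lambda}{1-\veps}\bigr)-r\leq F(\lambda)\leq
a\bigl(\tfrac{\lambda}{1-\veps}\bigr)-b\bigl(\tfrac{\lambda}{1+\veps}\bigr)+r.
\end{equation}
\end{proposition}

\begin{proof} Write $\lambda(B-B^0)=X+Y$ with $X,Y$ selfadjoint, $\rank X\leq r$, and
$\|Y\|\leq\veps/2$. The compact operator $Z=\abs{Y}+J\abs{Y}J$ commutes with $J$, and
$\pm Y\leq Z\leq\veps$. By \eqref{2.2},
\[
\nu(\lambda B^0-Z)-r\leq F(\lambda)\leq\nu(\lambda B^0+Z)+r.
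\]
Now apply \eqref{2.3} and the min-max principle.
\end{proof}

Below we use the Ky Fan inequalities \cite{GK1} without further comment:
\begin{gather*}
n(s+s',X+Y)\leq n(s,X)+n(s',Y),\qquad n(ss',XY)\leq n(s,X)+n(s',Y),\\
\#(X+Y\geq s+s')\leq\#(X\geq s)+n(s',Y),
\end{gather*}
the last for selfadjoint $X$ and $Y$.

\section{Weyl Asymptotics in Gaps} \label{s3}

We now prove Theorems~\ref{T1.2} and \ref{T1.3}, using the pair \eqref{1.3}. The first step is a
local estimate of a standard type, which needs no smoothness of $V$.

\begin{lemma}\label{L3.1} Let $P$ be the spectral projection of $H$ for a bounded set, and let
$0<q\leq1$. Then for bounded, compactly supported $g$,
\begin{equation} \label{3.1}
\sum_js_j(gP)^q\leq C\sum_k\,\sup_{Q_k}\abs{g}^q
\end{equation}
with $C$ independent of $g$.
\end{lemma}

\begin{proof} Let $\chi,\chi_1\in C_0^\infty$ with $\chi_1=1$ near the support of $\chi$. From
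$\chi P=\chi_1A^{-1}A\chi P$, we get
\[
\chi P=(\chi_1A^{-1}\chi)(\chi_1P)(AP)+(\chi_1A^{-1}[A,\chi])(\chi_1P).
\]
Here $AP$ is bounded. The first factor in each term maps $L^2$ boundedly to the $H^1$ functions
supported in a fixed ball, so it lies in $\Sigma_d$. By induction, $s_j(\chi P)\leq C_mj^{-m/d}$ for
all $m$ and $\chi$, uniformly under translations of $\chi$. This proves \eqref{3.1} when $g$ lives in
one cube. The general case follows since $X\mapsto\sum_js_j(X)^q$ is subadditive for $q\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}] Fix $q\leq1$ with $\alpha q<d$. For small $s$, we have
$\abs{W}\leq s$ outside a ball of radius $R=Cs^{-1/\alpha}$. Applying Lemma~\ref{L3.1} to the part of
$W$ inside this ball,
\[
n(2s,WP_-)\leq Cs^{-q}\sum_{\abs{k}\leq2R}(1+\abs{k})^{-\alpha q}\leq Cs^{-d/\alpha}.
\]
Hence $P_-B=\abs{A}^{-1/2}P_-W\abs{A}^{-1/2}\in\Sigma_{d/\alpha}$, and Proposition~\ref{P2.1} applies.
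\end{proof}

Let $A_0=1-\Delta$ and $B_0=A_0^{-1/2}WA_0^{-1/2}$. We need two classical facts about the free case,
valid whenever $[W]<\infty$:
\begin{gather}
n(s,\abs{W}^{1/2}A_0^{-1/2})\leq Cs^{-d}[W], \label{3.2}\\
\lim_{\lambda\to\infty}\lambda^{-d/2}\,\#(\lambda B_0\geq1)=\frac{\omega_d}{(2\pi)^d}\int W_+^{d/2}\,dx.
\label{3.3}
\end{gather}
The first is the Cwikel--Lieb--Rozenblum bound if $d\geq3$ and is due to Birman, Borzov, and Solomyak
if $d\leq2$. The second is Weyl's law for $A_0-\lambda W$. See \cite{BS,FLW}. Since
$A_0^{1/2}\abs{A}^{-1/2}$ is bounded, \eqref{3.2} remains true with $\abs{A}$ in place of $A_0$.

\begin{proof}[Proof of Theorem~\ref{T1.2}] We claim that
\begin{equation} \label{3.4}
P_-B\in\Sigma_{d/2}^0,\qquad B-B_0\in\Sigma_{d/2}^0.
\end{equation}
Both operators are linear in $W$, and by \eqref{3.2}, both obey $n(s,\cdot)\leq Cs^{-d/2}[W]$. By
approximation, we may therefore take $W$ bounded with compact support. The first claim then follows
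from Lemma~\ref{L3.1}.

For the second, note that $\abs{A}=A-2AP_-=A_0+U$ with $U$ bounded. Thus
\[
Y:=\abs{A}^{-1/2}-A_0^{-1/2}=-\frac1\pi\int_0^\infty(A_0+s)^{-1}U(\abs{A}+s)^{-1}\,\frac{ds}{\sqrt s},
\]
which shows that $A_0Y$ is bounded. So $Y$ maps $L^2$ to $H^2$, and
$\abs{W}^{1/2}Y\in\Sigma_{d/2}$. Together with \eqref{3.2}, this gives
\[
B-B_0=YW\abs{A}^{-1/2}+A_0^{-1/2}WY\in\Sigma_{d/3}\subset\Sigma_{d/2}^0,
\]
proving \eqref{3.4}.

Take $B^0=P_+BP_+$ in Proposition~\ref{P2.2}, so that $b=0$. By \eqref{3.4}, both
$B-B^0=P_-B+P_+BP_-$ and $B^0-B_0$ lie in $\Sigma_{d/2}^0$. Hence $\lambda^{-d/2}a(\lambda)$ has the
limit \eqref{3.3}. Letting $\lambda\to\infty$ and then $\veps\downarrow0$ in \eqref{2.5}, we see that
$\lambda^{-d/2}F(\lambda)$ has the same limit. By \eqref{3.4} and Proposition~\ref{P2.1}, we may
replace $F$ by $\Nd$, $N$, or $\Nc$.
\end{proof}

\section{Slowly Decaying Perturbations} \label{s4}

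Throughout this section, the hypotheses of Theorem~\ref{T1.4} hold. We now split according to the
sign of $W$ rather than that of $A$. Let $S$ be multiplication by $1$ where $W\geq0$ and by $-1$
elsewhere, and let
\begin{equation} \label{4.1}
K=\abs{W}^{1/2}A^{-1}\abs{W}^{1/2},\qquad K_{ij}=W_i^{1/2}A^{-1}W_j^{1/2}\quad(i,j\in\{+,-\}).
\end{equation}
With $G=\abs{W}^{1/2}\abs{A}^{-1/2}$, we have $JB=(JG^*)(SG)$ and $SK=(SG)(JG^*)$. So these operators
have the same nonzero eigenvalues, with the same algebraic multiplicities. The map
$\varphi\mapsto v=SG\varphi$ identifies $\ker(J-tB)$ with $\ker(S-tK)$, and
$t\langle v,Kv\rangle=\langle\varphi,B\varphi\rangle$. Thus the pair $(S,K)$ has the same $\Nd$, $N$,
and $\Nc$ as $(J,B)$. From now on, $F$ is the flow of $(S,K)$, and
\[
a(\lambda)=\#(\lambda K_{++}\geq1),\qquad b(\lambda)=\#(\lambda K_{--}<-1).
\]

Put $L=\lambda^{1/\alpha}$, so that $\lambda^p=L^d$ and $\lambda W(x)=W_L(x/L)$. Then
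\begin{equation} \label{4.2}
\lambda^{-p}\Phi_\pm(s\lambda)=I_\pm\bigl(s(W_L)_\pm\bigr),\qquad
I_\pm(f)=\int\abs{\rho(E\pm f(y))-\rho(E)}\,dy.
\end{equation}
The function $\rho$ is constant near $E$. The heat kernel bound
$e^{-tH}(x,x)\leq e^{t\|V\|_\infty}(4\pi t)^{-d/2}$ gives $\rho(e)\leq C(1+\abs{e})^{d/2}$. Since
$\alpha<2$, the integrands in \eqref{4.2} have a common integrable majorant when
$0\leq f\leq C\abs{y}^{-\alpha}$. So $I_\pm$ is continuous under a.e.\ convergence of such $f$. As
$\rho$ is uniformly continuous on compact sets, dominated convergence also gives
\begin{equation} \label{4.3}
\lim_{s\to1}\,\sup_{\lambda\geq1}\,\lambda^{-p}\abs{\Phi_\pm(s\lambda)-\Phi_\pm(\lambda)}=0.
\end{equation}

Part (iii) of the next lemma is a version, for tame $W$, of the fixed sign asymptotics of
\cite{ADH}.

\begin{lemma}\label{L4.1} {\rm(i)} If $W_i=o(\abs{x}^{-\alpha})$, then
$W_i^{1/2}A^{-1}\abs{W}^{1/2}\in\Sigma_p^0$.

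{\rm(ii)} $K_{+-}\in\Sigma_p^0$.

{\rm(iii)} $a(\lambda)=\Phi_+(\lambda)+o(\lambda^p)$ and $b(\lambda)=\Phi_-(\lambda)+o(\lambda^p)$.
\end{lemma}

\begin{proof} Fix $r>\max(2,2p)$ and a large constant $C_1$. Call a real function $g$ admissible if
$\abs{g(y)}\leq C_1(L^{-1}+\abs{y})^{-\alpha/2}$. Put
\[
\Gamma(g)=g(x/L)\abs{A}^{-1/2},\qquad X(g,\tilde g)=\Gamma(g)J\,\Gamma(\tilde g)^*
=g(x/L)A^{-1}\tilde g(x/L).
\]
Then $\lambda K_{ij}=X(g_i,g_j)$ with the admissible functions $g_\pm=(W_L)_\pm^{1/2}$.

Split an admissible $g$ at $\abs{y}=\kappa$, where $L^{-1}\leq\kappa\leq1$. For the inner part, use
\eqref{3.2}. For the outer part, use the bound
$\|f_1(x)f_2(-i\nabla)\|_{\calI_r}\leq C\|f_1\|_r\|f_2\|_r$ of \cite[Thm.~4.1]{Sim}, noting that $r>d$.
The result is
\begin{equation} \label{4.4}
n(2s,\Gamma(g))\leq CL^d\biggl(s^{-d}\kappa^{d(1-\alpha/2)}+s^{-r}\int_{\abs{y}>\kappa}\abs{g}^r\,dy\biggr).
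\end{equation}
Given $\veps>0$, \eqref{4.4} with $\kappa=1$ provides an $M$ with
$n(M,\Gamma(\tilde g))\leq\veps L^d/2$ for all admissible $\tilde g$. Now use \eqref{4.4} for $g$ with
$2s=\veps/M$. We obtain $\kappa,\eta>0$ so that, for large $L$ and admissible $g,\tilde g$,
\begin{equation} \label{4.5}
\int_{\abs{y}>\kappa}\abs{g}^r\,dy\leq\eta\quad\Rightarrow\quad n(\veps,X(g,\tilde g))\leq\veps L^d.
\end{equation}
Taking $g=g_i$ and $\tilde g=g_++g_-$ proves (i).

It suffices to prove (ii) and (iii) along a sequence $L\to\infty$ on which $W_L\to w$ a.e. The pair
$w_\pm^{1/2}$ is an a.e.\ limit of pairs $h_\pm\in C_0^\infty(\bbR^d\setminus\{0\})$ with $h_+h_-=0$
and $0\leq h_\pm\leq C\abs{y}^{-\alpha/2}$. By \eqref{4.5}, if $h_\pm$ is far enough out in this
approximating sequence, then for large $L$,
\begin{equation} \label{4.6}
n\bigl(2\veps,\lambda K_{ij}-X(h_i,h_j)\bigr)\leq2\veps L^d.
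\end{equation}
For $h\in C_0^\infty$, we have
\begin{equation} \label{4.7}
\|[A^{-1},h(x/L)]\|=O(L^{-1}).
\end{equation}
So $\|X(h_+,h_-)\|\to0$, and (ii) follows from \eqref{4.6}.

For (iii), let $h$ be $h_+$ or $h_-$, and write $h_L=h(x/L)$. Let $\phi$ be continuous, real, and of
compact support, and put $Y=h_L\phi(H)h_L$. By \eqref{4.7} and the Weierstrass theorem,
$\|[\phi(H),h_L]\|\to0$. By Lemma~\ref{L3.1}, $h_L\phi(H)$ has trace norm $O(L^d)$. For $m\geq1$,
write $Y^m=(h_L\phi(H))(h_LY^{m-1})$ and reorder the second factor. With \eqref{1.8}, we find
\[
L^{-d}\tr Y^m=L^{-d}\tr\bigl(h_L^{2m}\phi(H)^m\bigr)+o(1)\to\iint\bigl(h(y)^2\phi(e)\bigr)^m\,d\rho(e)\,dy.
\]
Since $Y$ is uniformly bounded and has trace norm $O(L^d)$, the same limit holds with the $m$-th
power replaced by any continuous function vanishing near $0$.

On $\sigma(H)$, take $\phi(e)$ to be $(e-E)^{-1}$ times a cutoff at high energy. Then $\|X(h,h)-Y\|$ is
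as small as we please, uniformly in $L$. As $\rho$ is continuous, we conclude that for $s>0$,
\[
L^{-d}\,\#\bigl(\pm sX(h,h)\geq1\bigr)\to I_\pm(sh^2).
\]
Combine this with \eqref{4.6}, let $h_\pm\to w_\pm^{1/2}$, and then let $\veps\downarrow0$. We get
$L^{-d}a(\lambda)\to I_+(w_+)$ and $L^{-d}b(\lambda)\to I_-(w_-)$. By \eqref{4.2}, these are also the
limits of $L^{-d}\Phi_\pm(\lambda)$.
\end{proof}

We also need a consequence of the Gohberg--Krein--Matsaev theory of Volterra operators
\cite{GK1,GK2}. It is not new, but we recall how it follows from the standard theorems.

\begin{proposition}\label{P4.2} Let $1<p<\infty$, and let $T$ be compact with $\im T\in\Sigma_p^0$.
There is a compact normal $D$ with $D-\re T\in\Sigma_p^0$ whose nonzero eigenvalues are those of $T$,
repeated according to algebraic multiplicity.
\end{proposition}

\begin{proof} By Ringrose's theorem \cite{Ring}, $T=D+Q$, where $D$ is normal with the stated
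eigenvalues $\mu_j$, and $Q$ is compact and quasinilpotent. By Schur's lemma, there are orthonormal
$e_j$ with $\mu_j=\langle e_j,Te_j\rangle$. So the sum of any $m$ of the $\abs{\im\mu_j}$ is at most
$\sum_{j\leq m}s_j(\im T)=o(m^{1-1/p})$. Thus $\im D\in\Sigma_p^0$, and hence $\im Q\in\Sigma_p^0$.

A compact quasinilpotent $Q$ is a norm limit of strictly upper block triangular truncations of
$2i\im Q$ \cite[Ch.~I]{GK2}. By Matsaev's theorem \cite[Ch.~III]{GK2}, these truncations are
uniformly bounded on each $\calI_q$ with $1<q<\infty$. Pick $1<q_1<p<q_2$, and split $\im Q=X_1+X_2$,
where $X_1$ carries the singular values exceeding $s$. Then
\[
n(2s,Q)\leq Cs^{-q_1}\|X_1\|_{\calI_{q_1}}^{q_1}+Cs^{-q_2}\|X_2\|_{\calI_{q_2}}^{q_2}=o(s^{-p}).
\]
So $D-\re T=i\im T-Q\in\Sigma_p^0$.
\end{proof}

The operator of integration on $L^2(0,1)$ shows that this fails for $p=1$. That is the reason for the
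condition $\alpha<d$.

\begin{proof}[Proof of Theorem~\ref{T1.4}] Apply Proposition~\ref{P2.2} to $(S,K)$ with
$B^0=K_{++}+K_{--}$. By Lemma~\ref{L4.1}(ii),(iii) and \eqref{4.3},
\begin{equation} \label{4.8}
F(\lambda)=\Phi_+(\lambda)-\Phi_-(\lambda)+o(\lambda^p).
\end{equation}

(a) Suppose $W_-=o(\abs{x}^{-\alpha})$. Then $\Phi_-=o(\lambda^p)$ by \eqref{4.2}, and
$\frac12(1-S)K\in\Sigma_p^0$ by Lemma~\ref{L4.1}(i). So \eqref{1.10} follows from \eqref{4.8} and
Proposition~\ref{P2.1}. If $W_+=o(\abs{x}^{-\alpha})$, argue in the same way with the pair $(-S,-K)$.
It has the same $N$, and its flow is $\Phi_--\Phi_++o(\lambda^p)$.

(b) Let $T=SK$. Then $\re T=K_{++}-K_{--}$, an orthogonal sum, and $\im T\in\Sigma_p^0$ by
Lemma~\ref{L4.1}(ii). Since $p>1$, Proposition~\ref{P4.2} applies. It gives $\im D\in\Sigma_p^0$ and
$\re D-\re T\in\Sigma_p^0$. By Lemma~\ref{L4.1}(iii) and \eqref{4.3},
\[
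\#(\lambda\re D\geq1)=\Phi_+(\lambda)+\Phi_-(\lambda)+o(\lambda^p).
\]
Now $\Nc(\lambda)$ counts the eigenvalues $\mu$ of $D$ with $\abs{\mu}\geq1/\lambda$ and
$\re\mu\geq0$. Hence
\[
\#(\lambda\re D\geq1)\leq\Nc(\lambda)\leq\#(\lambda\re D\geq1-\veps)+n(\veps/\lambda,\im D),
\]
and \eqref{1.11} follows from \eqref{4.3}. For $0<\theta<\pi/2$, those $\mu$ with
$\abs{\arg\mu}>\theta$ number at most $n(\lambda^{-1}\sin\theta,\im D)=o(\lambda^p)$. Finally,
$\abs{F}\leq N\leq\Nc$, so \eqref{4.8} and \eqref{1.11} give \eqref{1.12}.
\end{proof}

\section{A Perturbation with Many Nonreal Couplings} \label{s5}

It remains to prove Theorem~\ref{T1.5}. We will put each short repulsive interval between two long
attractive ones. For suitable ranges of $t$, no solution can concentrate on the repulsive part, so no
branch can move up through $E$.

Let $\calS$ be the open set of energies at which the discriminant of $H$ has modulus less than $2$.
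On compact subsets of $\calS$, all transfer matrices are uniformly bounded, and $\rho$ is strictly
increasing on each interval of $\calS$. Let $E_+$ be the top of the gap containing $E$. Pick $s_0>0$
with $E-s_0\in\calS$, and put $\gamma=(E_+-E)/s_0$. Then pick $s_2>s_1>s_0$ so close to $s_0$ that
\begin{equation} \label{5.1}
E-s\in\calS\quad\text{and}\quad E+\gamma s\in\calS\qquad\text{for }s_1\leq s\leq s_2.
\end{equation}
Let $w=\gamma$ on $[1,2]\cup[2+\delta,3+\delta]$, $w=-1$ on $(2,2+\delta)$, and $w=0$ elsewhere. Define
\begin{equation} \label{5.2}
W(x)=\sum_{j\geq1}q^{-j\alpha}w(q^{-j}x).
\end{equation}
We will choose first $\delta$ small and then $q$ large. The terms have disjoint supports, and $W$ is
tame.

\begin{lemma}\label{L5.1} Let $t=sq^{k\alpha}$ with $s\in[s_1,s_2]$ and $k\geq1$. If $\delta$ is small
and $q$ is large, independently of $s$ and $k$, then every nonzero $u\in\ker(H-tW-E)$ has
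$\int W\abs{u}^2\,dx>0$.
\end{lemma}

\begin{proof} We may take $u$ real. Fix $j$, and put $\ell=q^j$ and $\theta=sq^{(k-j)\alpha}$. The
support of the $j$-th term consists of a middle interval $M=(x_1,x_2)$ of length $\delta\ell$ and a
set $\Omega$ made of two adjacent intervals of length $\ell$. We have $Hu=(E-\theta)u$ on $M$ and
$Hu=(E+\gamma\theta)u$ on $\Omega$. It suffices to show that
\begin{equation} \label{5.3}
\int_Mu^2\,dx<\gamma\int_\Omega u^2\,dx.
\end{equation}

Let $j=k$. By \eqref{5.1}, the values of $u^2+(u')^2$ on $M\cup\Omega$ are comparable to each other.
They are also comparable to the integral of $u^2$ over any unit interval in $\Omega$. The constants do
not depend on $\delta$ or $q$, so \eqref{5.3} holds for small $\delta$.

Let $j<k$, so that $\theta\geq s_1q^\alpha$ is large. On $M$, we have $(u^2)''\geq\theta u^2$. By the
maximum principle,
\[
u(x)^2\leq u(x_1)^2e^{-\sqrt\theta(x-x_1)}+u(x_2)^2e^{-\sqrt\theta(x_2-x)}.
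\]
So the left side of \eqref{5.3} is at most $\theta^{-1/2}(u(x_1)^2+u(x_2)^2)$. On the unit interval of
$\Omega$ next to $x_i$, $u$ is a sine wave of frequency $(\gamma\theta)^{1/2}$, up to an error
$O(\theta^{-1/2})$ times its amplitude. The integral of $u^2$ there is thus positive and at least
$\frac14u(x_i)^2$. This gives \eqref{5.3} for large $q$.

Let $j>k$, so that $\theta\leq s_2q^{-\alpha}$ is small. Then $H-\theta w(x/\ell)-E$ has an inverse of
norm at most $2/\dist(E,\sigma(H))$. Take a smooth $\chi$ supported in $M\cup\Omega$ with $\chi=1$ on
$M$ and $\abs{\chi'}+\abs{\chi''}\leq C/\ell$. The equation gives
$\|u'\|_{L^2(\Omega)}\leq C\|u\|_{L^2(\Omega)}$. Therefore,
\[
\|u\|_{L^2(M)}\leq\|\chi u\|\leq C\|[H,\chi]u\|\leq C\ell^{-1}\|u\|_{L^2(\Omega)}.
\]
Since $\ell\geq q$, \eqref{5.3} again holds for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}] Given a large $\lambda$, let $k$ be the largest integer with
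$s_2q^{k\alpha}<\lambda$, and put $t_i=s_iq^{k\alpha}$ for $i=0,1,2$. Then $q^k$ is comparable to
$\lambda^{1/\alpha}$. Couplings are isolated and $\Phi_\pm$ is continuous. So, after moving $t_1$ up and
$t_0,t_2$ down by arbitrarily small amounts, we may assume that no $t_i$ is a coupling.

Let $\Delta$ denote the increment over $(t_1,t_2]$. Lemma~\ref{L5.1} says that $\Delta N=\Delta\Nd$, so
$\Delta N=\Delta F$ by \eqref{2.4}. By \eqref{1.11} and \eqref{4.8},
\[
\Delta(\Nc-N)=2\Delta\Phi_-+o(q^k)\geq2\delta q^k\bigl[\rho(E-s_1)-\rho(E-s_2)\bigr]+o(q^k).
\]
The bracket is positive, and $\Nc-N$ is nonnegative and nondecreasing. Thus
$\Nc(\lambda)-N(\lambda)\geq c\lambda^{1/\alpha}$. With \eqref{1.11}, this is the upper bound in
\eqref{1.13}.

For the lower bound, put $\Psi=\Phi_+-\Phi_-$ and let $s\in[s_0,s_2]$. If $q$ is large, the terms of
\eqref{5.2} with $j>k$ contribute nothing to $\Psi(sq^{k\alpha})$. A term with $j<k$ contributes
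$O(q^jq^{(k-j)\alpha/2})$. Hence
\[
q^{-k}\Psi(sq^{k\alpha})=2\bigl[\rho(E+\gamma s)-\rho(E)\bigr]-\delta\bigl[\rho(E)-\rho(E-s)\bigr]
+O(q^{\alpha/2-1}).
\]
The second bracket is positive. The first vanishes at $s_0$ and is positive at $s_2$. So, for $\delta$
small and then $q$ large, $\Psi(t_0)\leq-cq^k$ and $\Psi(t_2)\geq cq^k$. Choose $t\in\{t_0,t_2\}$ with
$\Psi(t)\Psi(\lambda)\leq0$. By \eqref{2.4} and \eqref{4.8},
\[
N(\lambda)\geq\abs{F(t)}+\abs{F(\lambda)-F(t)}\geq\abs{\Psi(\lambda)}+2\abs{\Psi(t)}-o(q^k),
\]
which is the lower bound in \eqref{1.13}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} S.~Alama, P.~A.~Deift, and R.~Hempel, \textit{Eigenvalue branches of the Schr\"odinger
operator $H-\lambda W$ in a gap of $\sigma(H)$}, Comm. Math. Phys. \textbf{121} (1989), 291--321.

\bibitem{AI} T.~Ya.~Azizov and I.~S.~Iokhvidov, \textit{Linear Operators in Spaces with an Indefinite
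Metric}, Wiley, Chichester, 1989.

\bibitem{Bir} M.~Sh.~Birman, \textit{Discrete spectrum in the gaps of a continuous one for
perturbations with large coupling constant}, Adv. Soviet Math. \textbf{7} (1991), 57--73.

\bibitem{BS} M.~Sh.~Birman and M.~Z.~Solomyak, \textit{Quantitative Analysis in Sobolev Imbedding
Theorems and Applications to Spectral Theory}, Amer. Math. Soc. Transl. (2) \textbf{114}, 1980.

\bibitem{DH} P.~A.~Deift and R.~Hempel, \textit{On the existence of eigenvalues of the Schr\"odinger
operator $H-\lambda W$ in a gap of $\sigma(H)$}, Comm. Math. Phys. \textbf{103} (1986), 461--490.

\bibitem{FLW} R.~L.~Frank, A.~Laptev, and T.~Weidl, \textit{Schr\"odinger Operators: Eigenvalues and
Lieb--Thirring Inequalities}, Cambridge Univ. Press, Cambridge, 2023.

\bibitem{GS} F.~Gesztesy and B.~Simon, \textit{On a theorem of Deift and Hempel}, Comm. Math. Phys.
\textbf{116} (1988), 503--505.

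\bibitem{GK1} I.~C.~Gohberg and M.~G.~Krein, \textit{Introduction to the Theory of Linear
Nonselfadjoint Operators}, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{GK2} I.~C.~Gohberg and M.~G.~Krein, \textit{Theory and Applications of Volterra Operators in
Hilbert Space}, Amer. Math. Soc., Providence, RI, 1970.

\bibitem{GLR} I.~Gohberg, P.~Lancaster, and L.~Rodman, \textit{Indefinite Linear Algebra and
Applications}, Birkh\"auser, Basel, 2005.

\bibitem{Hem} R.~Hempel, \textit{On the asymptotic distribution of the eigenvalue branches of the
Schr\"odinger operator $H\pm\lambda W$ in a spectral gap of $H$}, J. Reine Angew. Math. \textbf{399}
(1989), 38--59.

\bibitem{HS} D.~Hundertmark and B.~Simon, \textit{Eigenvalue bounds in the gaps of Schr\"odinger
operators and Jacobi matrices}, J. Math. Anal. Appl. \textbf{340} (2008), 892--900.

\bibitem{Klaus} M.~Klaus, \textit{Some applications of the Birman--Schwinger principle}, Helv. Phys.
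Acta \textbf{55} (1982), 49--68.

\bibitem{Lev} S.~Z.~Levendorski\u{\i}, \textit{Lower bounds for the number of eigenvalue branches for
the Schr\"odinger operator $H-\lambda W$ in a gap of $H$: the case of indefinite $W$}, Comm. Partial
Differential Equations \textbf{20} (1995), 827--854.

\bibitem{Phil} J.~Phillips, \textit{Self-adjoint Fredholm operators and spectral flow}, Canad. Math.
Bull. \textbf{39} (1996), 460--467.

\bibitem{Push} A.~Pushnitski, \textit{Operator theoretic methods for the eigenvalue counting function
in spectral gaps}, Ann. Henri Poincar\'e \textbf{10} (2009), 793--822.

\bibitem{Ring} J.~R.~Ringrose, \textit{Compact Non-self-adjoint Operators}, Van Nostrand Reinhold,
London, 1971.

\bibitem{Saf98} O.~L.~Safronov, \textit{The discrete spectrum in the gaps of the continuous one for
non-signdefinite perturbations with a large coupling constant}, Comm. Math. Phys. \textbf{193}
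(1998), 233--243.

\bibitem{Saf01} O.~L.~Safronov, \textit{The discrete spectrum of selfadjoint operators under
perturbations of variable sign}, Comm. Partial Differential Equations \textbf{26} (2001), 629--649.

\bibitem{Sim} B.~Simon, \textit{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc.,
Providence, RI, 2005.

\end{thebibliography}

\end{document}
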